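\documentclass[aps,prb,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\bN}{\mathbf N}
\newcommand{\be}{\mathbf e}

\begin{document}
\title{Topological Mott insulators of one-dimensional atomic mixtures at finite interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the topological Mott insulators of atomic mixtures in one-dimensional superlattices survive at finite repulsion $U$ in the thermodynamic limit. Every gap of the one-particle spectrum gives an incompressible phase once $U$ exceeds a threshold independent of the system size. Its addition and removal energies lie within $O(U^{-1/2})$ of the band edges, for any number of components, any statistics and any populations. No spin gap is assumed. The density obeys the St\v{r}eda relation exactly, and the polarization of every low-energy family of states winds by the Chern number of spinless fermions. The same Chern number is carried by every low-lying level whose spacing from the others exceeds a stretched exponentially small bound.
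\end{abstract}

\maketitle

\section{Introduction}

An insulator whose gap and topology are both produced by interactions is called a topological Mott insulator (TMI) \cite{Raghu}. One-dimensional superlattices are a natural place to look for one, because their bands carry Chern numbers on the torus of momentum and superlattice phase \cite{Thouless,Lang}. Xu and Chen \cite{XC} showed that an atomic mixture at integer total band filling is a TMI when the repulsion is infinite. In that limit the wave function factorizes into a spinless Slater determinant and a spin part \cite{OS,GM}. Their evidence at finite $U$ came from diagonalizing systems of four and six atoms. Related phases have been studied by numerical and perturbative methods \cite{Zhu,Hu,Stenzel,Goncalves,Kumar}. Stenzel \emph{et al.} \cite{Stenzel} stressed that the spin excitations can be gapless, and asked whether the topological classification then survives in an infinite system.

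The rigorous results known to us concern other regimes. Stability theorems for gapped phases \cite{BHM,DRS} do not apply, since the infinite-$U$ ground states are degenerate in the spin variables. Mott gaps are known for the uniform half-filled Hubbard chain \cite{LW} and for hard-core bosons in a strong staggered potential \cite{ALSSY}. The gaps of a weak quasiperiodic potential are known to persist for weakly interacting spinless fermions \cite{Mastropietro}. The closest result is Grover's recent proof of a charge gap for the half-filled Hubbard model at large $U$ on any graph, which also needs no spin gap \cite{Grover}. It uses the fact that, at one particle per site, empty and doubly occupied sites cost an energy of order $U$. In a superlattice TMI a finite fraction of the sites is empty, the atoms remain mobile at $U=\infty$, and the gap may be much smaller than the hopping.

In this work we establish the TMI at large finite $U$, uniformly in the length. The proof has two parts. We first exchange the charge in a finite window with that of a spinless reference system, at a small cost in energy. This shows that a local charge defect is expensive. An induction on length scales then extends the conclusion to the whole ring with a summable loss. The spin problem never has to be solved.

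\section{Models and results}

\subsection{Models of interacting mixtures}

Consider a ring of $L$ sites and finitely many components $\sigma$, each bosonic or fermionic. The Hamiltonian is $H=H_0+H_I$, with
\begin{align}
H_0&=-\sum_{i,\sigma}t_i\,(c^\dagger_{i+1,\sigma}c_{i\sigma}+\mathrm{H.c.})+\sum_iV_in_i,\\
H_I&=\sum_i\Big[\sum_{\sigma<\tau}U_{\sigma\tau}n_{i\sigma}n_{i\tau}
+\sum_\sigma\frac{U_{\sigma\sigma}}2n_{i\sigma}(n_{i\sigma}-1)\Big],
\end{align}
and $n_i=\sum_\sigma n_{i\sigma}$. We assume only
\begin{equation}
0\le t_i\le\Lambda,\qquad |V_i|\le\Lambda,\qquad U_{\sigma\tau}\ge U .
\end{equation}
For a fermionic component $U_{\sigma\sigma}$ plays no role, so spinless free fermions belong to this class. The model of Ref.~\cite{XC} has two components, $t_i=t$ and $V_i=\lambda\cos(2\pi\alpha i+\delta)$. Setting $t_L=0$ gives an open chain.

Let $h$ be the $L\times L$ one-particle matrix of $H_0$, with levels $\epsilon_1\le\dots\le\epsilon_L$ in $[-3\Lambda,3\Lambda]$. Let $E(\bN)$ be the ground energy at populations $\bN=(N_\sigma)$, and let $\be_\sigma$ denote one atom of component $\sigma$. With the normalization of Ref.~\cite{XC}, the charge gap is
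\begin{equation}
\Delta(\bN)=\tfrac12\Big[\min_\sigma E(\bN+\be_\sigma)+\min_\sigma E(\bN-\be_\sigma)\Big]-E(\bN).
\end{equation}
All errors will be measured by the energy
\begin{equation}
\eta=\Lambda\max\big\{\sqrt{\Lambda/U},\,1/L\big\}.
\end{equation}
The letters $C$ and $c$ denote positive absolute constants that may change from line to line. We assume $A\eta\le\Lambda$ throughout, where $A$ is a sufficiently large absolute constant.

\subsection{Mott phase at finite repulsion}

\begin{theorem}\label{t1}
(i) If $|\mu|\le4\Lambda$ and $\mu$ is at distance at least $A\eta$ from all $\epsilon_n$, then every ground state of $H-\mu\hat N$ has exactly as many atoms as $h$ has levels below $\mu$.

(ii) For every $n$, the operators $H-\mu\hat N$ at $\mu=\epsilon_n-A\eta$ and at $\mu=\epsilon_n+A\eta$ have no common ground state.

(iii) If $\Delta_b=\epsilon_{N+1}-\epsilon_N\ge A\eta$, then for all populations with $\sum_\sigma N_\sigma=N$,
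\begin{equation}
|\Delta(\bN)-\Delta_b/2|\le A\eta .
\end{equation}
\end{theorem}

A band gap $\Delta_b$ therefore gives a Mott insulator for all $U\ge C\Lambda^3/\Delta_b^2$ and all $L\ge C\Lambda/\Delta_b$. The potential may be weak or quasiperiodic. By (ii), every plateau in this range of $\mu$ that is wider than $C\eta$ comes from a one-particle gap. The next two subsections contain the proof.

\subsection{Exchange with spinless fermions}

We begin by making the fermionic signs harmless. After a Jordan--Wigner transformation the Hilbert space is a tensor product over sites, and a hop takes the form $b^\dagger_{i+1,\sigma}\tilde b_{i\sigma}$. Here $b_{i\sigma}$ annihilates an atom within the factor $i$. For bosons $\tilde b_{i\sigma}=b_{i\sigma}$. For fermions $\tilde b_{i\sigma}=(-1)^{n_i^F}b_{i\sigma}$, where $n_i^F$ counts the fermions on the site. On a site with at most one atom, both operators are $|0\rangle\langle\sigma|$.

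The hop from $L$ to $1$ has an extra sign, fixed by $\sigma$ and the populations. We replace it by an arbitrary phase $e^{i\theta_\sigma}$ and call the result $H(\Theta)$. A gauge transformation moves these fluxes to any other bond, so the family $H(\Theta)$ has no preferred origin.

Fix $|\mu|\le4\Lambda$, target populations $\bN$ and a penalty $0\le\beta\le\Lambda$. Put
\begin{equation}
K=H(\Theta)-\mu\hat N+\beta\sum_\sigma|\hat N_\sigma-N_\sigma|-E_0 ,
\end{equation}
where $E_0$ is chosen so that the minimum over all vectors and all $\Theta$ is zero. By a \emph{state} we mean a mixture of vectors, each with definite populations and its own $\Theta$. Thus $\ev K\ge0$ in every state. A \emph{configuration} $X$ is an occupation-number basis vector. The following estimates are proved in Appendix A.

\begin{lemma}\label{l1}
(a) In every state,
\[
d_i:=\ev{n_i(n_i-1)}\le C(\Lambda+\ev K)/U,\qquad \ev{n_i}\le C(1+\ev K/\Lambda).
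\]

(b) Let $\chi_q$ be real functions of the configuration with $\sum_q\chi_q^2=1$. Let $D_i^2$ bound $\sum_q|\chi_q(X)-\chi_q(X')|^2$ for all hops $X\to X'$ on the bond $(i,i+1)$. If $\ev K\le2\Lambda$, then
\[
\sum_q\ev{\chi_qK\chi_q}\le\ev K+C\Lambda\sum_iD_i^2 .
\]

(c) At fixed populations with at most $CL$ atoms, the ground energies for different $\Theta$ differ by at most $C\eta$.
\end{lemma}

We now introduce a reference ring of spinless fermions $a_i$, with number operator $N_a$ and Hamiltonian $K_0=\sum_{ij}(h-\mu)_{ij}a_i^\dagger a_j+\mathrm{const}$. The constant makes the lowest eigenvalue zero. Set $\ell=\lfloor\Lambda/(8\eta)\rfloor$. Then $\ell$ is large, $8\ell\le L$, and both $\Lambda/\ell$ and $\ell\Lambda^2/U$ are at most $C\eta$.

The next construction combines the slow twist of Lieb, Schultz and Mattis \cite{LSM} with a rotation between two copies of Fock space, as used in geometric localization \cite{DG}. The additional difficulty here is to keep the spins outside the window attached to the right atoms.

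\begin{lemma}\label{l2}
Fix an arc $I$ of $3\ell$ sites and a component $\tau$. Let the mixture be in a state with $\ev K\le\Lambda$, and let the reference ring be in a state $\Phi$ of definite particle number. The four steps below transfer a random number $k$ of particles to the reference ring. The final expectations, marked by primes, satisfy
\begin{equation}\label{exch}
\ev K'+\ev{K_0}'\le\ev K+\ev{K_0}_\Phi+\beta\ev{|k|}'+C\eta .
\end{equation}
\end{lemma}

\emph{Proof.} Choose the origin so that $I=\{2\ell+1,\dots,5\ell\}$, and let $W=\{1,\dots,6\ell\}$.

\emph{Step 1: remove multiple occupancy.} For each $i\in W$, measure whether $n_i\ge2$, and empty the site if so. The probability that anything is removed is at most $\sum_{i\in W}d_i\le C\eta/\Lambda$.

In the Heisenberg picture this replaces $b_{i\sigma}$ by $b_{i\sigma}\mathbf 1[n_i\le1]$, and likewise for $\tilde b_{i\sigma}$. By the Schwarz inequality (\ref{cs}), the hopping energy changes by at most $C\Lambda\sum_{i\in W}\sqrt{d_i}$. The interaction energy drops by at least $\frac U2\sum_{i\in W}d_i$, and the other terms change by at most $C\Lambda\sum_{i\in W}d_i$. Maximizing over the $d_i$ shows that $\ev K$ rises by at most $C\ell\Lambda^2/U\le C\eta$.

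The atoms in $W$ are now described by their positions $x_1<\dots<x_n$ and by the word $\sigma_1\cdots\sigma_n$ of their components. Write the position state as $f^\dagger_{x_1}\cdots f^\dagger_{x_n}|0\rangle$, with spinless fermions $f_i$. For the purpose of computing expectations, $H$ acts inside $W$ as the spinless Hamiltonian for $f$ and does not touch the word. The hops that enter $W$ are
\begin{equation}\label{entry}
e^{i\theta_\sigma}\tilde b_{L\sigma}\,f_1^\dagger\otimes(\text{prefix }\sigma),\qquad
b_{6\ell+1,\sigma}\,f^\dagger_{6\ell}(-1)^n\otimes(\text{suffix }\sigma).
\end{equation}
The hops that leave are their adjoints. These formulas also make sense when the length of the word differs from $n$, which we allow until Step 4.

\emph{Step 2: mark a place in the word.} Let
\[
Q=\sum_{i=1}^{\ell}\Big(1-\frac{i-1}{\ell}\Big)n_i .
\]
Choose Lipschitz functions $\chi_0,\chi_1$ of period one with $\chi_0^2+\chi_1^2=1$, such that $\chi_q(Q)=0$ whenever $Q+q/2$ is within $1/8$ of an integer. Perform the measurement with operators $\chi_q(Q)$. A hop into site $1$ from outside changes $Q$ by exactly one. Only $\ell$ other bonds change $Q$, each by $1/\ell$. By Lemma~\ref{l1}(b) the cost is at most $C\eta$.

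For outcome $q$, define $l=\lfloor Q+q/2\rfloor$. Between configurations with $\chi_q\ne0$, a hop into site $1$ from outside raises $l$ by one, the reverse hop lowers it, and no other hop changes it. Moreover $0\le l\le n_1+\dots+n_\ell$.

\emph{Step 3: rotate.} The operators $F_i=(-1)^{N_a}f_i$ anticommute with the $a_j$. Apply
\begin{equation}
R=\exp\sum_{i\in W}\vartheta_i\,(a_i^\dagger F_i-F_i^\dagger a_i),
\end{equation}
where $\vartheta_i=0$ for $i\le\ell$ and for $i=6\ell$, $\vartheta_i=\pi/2$ on $I$, and $|\vartheta_{i+1}-\vartheta_i|\le C/\ell$. The on-site energy of the two systems together is invariant. Their combined hopping on a bond inside $W$ is multiplied by $\cos(\vartheta_{i+1}-\vartheta_i)$, up to terms that change $N_a$. Those terms have zero expectation because $\Phi$ has a definite particle number. The cost is thus at most $C\Lambda/\ell$.

Next measure $N_a$, and let $k$ be its increase. The second operator in (\ref{entry}) contains $F^\dagger_{6\ell}(-1)^{N_a+n}$, which commutes with $R$. The first contains $(-1)^{N_a}F_1^\dagger$, where $F_1^\dagger$ commutes with $R$. Its expectation is therefore restored by adding $\pi k$ to all fluxes, which we do.

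\emph{Step 4: repair the word.} The word now has $n+k$ letters, where $n$ is the new number of $f$ particles. If $k>0$, measure and delete the letters $l+1,\dots,l+k$. They exist because $l\le n$. If $k<0$, insert $|k|$ letters $\tau$ after the $l$th letter.

Hops inside $W$ change neither $l$ nor the word. An entry from the left shifts $l$ and the old letters together. An entry from the right adds a letter beyond those being edited. Each operator of the repair thus commutes with all these hops between configurations with $\chi_q\ne0$, and the hopping energy is unchanged. Only the penalty changes, by at most $\beta|k|$. This proves (\ref{exch}). $\square$

On $I$ we have $R^\dagger a_iR=F_i$. The reference ring therefore ends with the charge statistics that the mixture had on $I$ after Step 2. In particular, the distribution of $(n_i)_{i\in I}$ is copied with an error of at most $C\eta/\Lambda$.

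\subsection{Rigidity of the charge distribution}

Suppose now that $\mu$ is at distance at least $\gamma$ from all $\epsilon_n$, where $\gamma\ge A_1\eta$ with $A_1$ a large absolute constant, and that $\beta\le\gamma/2$. Necessarily $\gamma\le7\Lambda$. The ground state $\Omega$ of $K_0$ is unique. If it has $N$ particles, then
\begin{equation}\label{free}
K_0\ge\gamma(1-|\Omega\rangle\langle\Omega|),\qquad K_0\ge\gamma|N_a-N| .
\end{equation}
With $\Phi=\Omega$, the second inequality absorbs the term $\beta\ev{|k|}'$ in (\ref{exch}). Hence
\begin{equation}\label{copy}
\ev{K_0}'\le2\ev K+C\eta .
\end{equation}

Let $\bar n_i$ be the density in $\Omega$. Continuing the sites periodically, define for $x\ge1$ the accumulated excess charge and its running average,
\begin{equation}
u(x)=\sum_{i=1}^x(n_i-\bar n_i),\qquad y(x)=\frac1\ell\sum_{j=0}^{\ell-1}u(x+j).
\end{equation}
Let $2\pi p=\arg\langle\Omega|e^{2\pi iy(1)}|\Omega\rangle$; we show below that this expectation is nonzero. For an interval $J$ of positive integers, put
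\begin{equation}
S_J=\min_{m\in\mathbb Z}\frac1{|J|}\sum_{x\in J}|y(x)-p-m| .
\end{equation}
This is small when $y$ stays close to a single one of the values $p+m$ over most of $J$.

Up to a common integer shift, a hop on the bond $(i,i+1)$ changes $u(x)$ only at $x\equiv i\pmod L$, and there by $\pm1$. Consequently, for $2\ell\le|J|<4L$,
\begin{equation}\label{lip}
\text{at most $2|J|$ bonds affect $S_J$, and a hop changes it by at most $5/|J|$.}
\end{equation}
Put $L_j=2^{j+1}\ell$. Let $S$ denote $S_J$ for the interval $J=\{1,\dots,L_j\}$ with $2L\le L_j<4L$, and fix $s=1/100$.

\begin{lemma}\label{l3}
Every state supported on configurations with $S\ge s$ has $\ev K\ge\gamma/10$. In particular, this bound holds for every state whose atom number differs from $N$.
\end{lemma}

\emph{Proof.} Let $s_j=s(1-2^{-1-j/4})$. Let $g_j$ be the smaller of $\Lambda$ and the infimum of $\ev K$ over all intervals $J$ of length $L_j$ and all states supported on $S_J\ge s_j$.

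\emph{The first scale.} Let $O$ be a real function of the configuration that changes by at most $D_i$ under hops on bond $i$. By (\ref{free}),
\[
\gamma\,\mathrm{Var}_\Omega O\le\ev{OK_0O}_\Omega=\tfrac12\ev{[O,[K_0,O]]}_\Omega\le C\Lambda\sum_iD_i^2 .
\]
Apply this to $\cos2\pi y(1)$, $\sin2\pi y(1)$ and $y(x)-y(1)$. In each case $\sum_iD_i^2\le C/\ell$, so each variance is at most $C\eta/\gamma$.

The first two bounds give $|\ev{e^{2\pi iy(1)}}_\Omega|^2\ge1-C\eta/\gamma$. The mean square distance of $y(1)-p$ from $\mathbb Z$ is then at most $C\eta/\gamma$. The third variable has mean zero. Taking $m$ nearest to $y(1)-p$, we obtain $\ev{S_J}_\Omega\le C\sqrt{\eta/\gamma}$. For large $A_1$, the event $S_J\ge s_0$ has probability at most $1/16$ in $\Omega$.

Now take a state of the mixture with $\ev K\le\Lambda$ that is supported on this event, with $|J|=2\ell$. The event depends only on the occupations in an arc of $3\ell$ sites. After the exchange on that arc, it has probability at least $3/4$ in the reference ring. Splitting the reference state into its parts along and orthogonal to $\Omega$ gives
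\[
\frac34\le\frac2{16}+\frac{2\ev{K_0}'}\gamma\le\frac18+\frac{4\ev K+C\eta}{\gamma}.
\]
Hence $g_0\ge\gamma/8$.

\emph{Doubling the scale.} Let $|J|=L_{j+1}$. Let $J_1,J_2$ be its two halves and $J_3$ the central interval of length $L_j$. We claim that $S_J\ge s_{j+1}$ forces $S_{J_q}\ge s_{j+1}$ for some $q$.

Suppose not. The interval $J_3$ overlaps each half in $L_j/2$ points. If two overlapping intervals had different minimizing integers, the triangle inequality would make their two sums add up to at least $L_j/2$. They add up to less than $2sL_j$, so the three integers agree. Then $S_J\le(S_{J_1}+S_{J_2})/2<s_{j+1}$, a contradiction.

Let the angle $\omega_q$ rise linearly from $0$ to $\pi/2$ as $S_{J_q}$ goes from $s_j$ to $s_{j+1}$, and be constant outside that range. Use the partition
\[
\chi_1=\sin\omega_1,\quad\chi_2=\cos\omega_1\sin\omega_2,\quad
\chi_3=\cos\omega_1\cos\omega_2\sin\omega_3,\quad\chi_4=\cos\omega_1\cos\omega_2\cos\omega_3 .
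\]
By the claim, $\chi_4$ annihilates any state supported on $S_J\ge s_{j+1}$. For $q\le3$, the piece cut out by $\chi_q$ is supported on $S_{J_q}\ge s_j$, so its energy is at least $g_j$. Lemma~\ref{l1}(b) and (\ref{lip}) give
\begin{equation}
g_{j+1}\ge g_j-\frac{C\Lambda}{L_j(s_{j+1}-s_j)^2}\ge g_j-C\eta\,2^{-j/2}.
\end{equation}
The losses are summable. At the last scale $g_j\ge\gamma/8-C\eta\ge\gamma/10$, which proves the first assertion.

Finally, $y(x+L)-y(x)=\hat N-N$. If this is nonzero, pairing $x$ with $x+L$ gives $S\ge L/(4L)>s$. $\square$

It remains to control the individual populations. This is the purpose of the penalty, and the proof is in Appendix B.

\begin{lemma}\label{l4}
Let $\sum_\sigma N_\sigma=N$ and $\beta=A_2\eta\le\gamma/2$, where $A_2$ is a large absolute constant. Then every state with $\ev K=0$ has populations $\bN$.
\end{lemma}

\emph{Proof of Theorem~\ref{t1}.} (i) Take $\beta=0$. By Lemma~\ref{l1}(a) and (c), a ground state of $H-\mu\hat N$ has $\ev K\le C\eta$. Lemma~\ref{l3} then fixes its atom number.

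For the other parts we need localized orbitals. Let $v$ be a normalized eigenvector of $h$ with eigenvalue $\epsilon_n$. Let $z_x$ be the tent function of height one and half-width $\ell$ centered at $x$. Then
\[
\sum_x\|z_xv\|^2\ge c\ell,\qquad\sum_x\|[h,z_x]v\|^2\le C\Lambda^2/\ell .
\]
So there is a unit vector $\phi$, supported in an arc $I$ of $3\ell$ sites, with
\begin{equation}\label{packet}
\|(h-\epsilon_n)\phi\|\le C\eta .
\end{equation}

(ii) Suppose that a common ground state exists. For either value of $\mu$, apply Lemma~\ref{l2} on $I$, with $\beta=0$ and with $\Phi$ a ground state of $K_0$. Then $\ev{K_0}'\le C\eta$. The final occupation of the orbital $\phi$ is the same in both cases, since it is determined by the mixture after Step 2.

For $\mu=\epsilon_n-A\eta$, the part of $\phi$ below the energy $\mu+A\eta/2$ has norm at most $C/A$. The number of particles above that energy is at most $2K_0/(A\eta)$. The occupation of $\phi$ is therefore at most $C/A<1/2$. For $\mu=\epsilon_n+A\eta$, the same argument applied to holes makes it larger than $1/2$. This is a contradiction.

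(iii) Take $\beta=A_2\eta$. First choose $\gamma=\max(A_1,2A_2)\eta$, and let $\mu$ be $\epsilon_{N+1}-\gamma$ or $\epsilon_N+\gamma$. By Lemma~\ref{l4}, $K$ attains zero at populations $\bN$. It is nonnegative at $\bN\pm\be_\sigma$. With Lemma~\ref{l1}(c) this gives, for all $\sigma$,
\begin{equation}\label{low}
E(\bN+\be_\sigma)-E(\bN)\ge\epsilon_{N+1}-C\eta,\qquad
E(\bN)-E(\bN-\be_\sigma)\le\epsilon_N+C\eta .
\end{equation}

For the reverse bounds, put $\mu$ in the middle of the gap and $\gamma=\Delta_b/2$. Take $\phi$ from (\ref{packet}) with $n=N+1$. Its part below the gap has norm at most $C\eta/\gamma\le1/2$. The normalized state $\Phi\propto a^\dagger(\phi)\Omega$ has $\ev{K_0}_\Phi\le\gamma+C\eta$. Exchange it with a state of the mixture that has $\ev K=0$. Since $|k|\le1+K_0/\gamma$, Eq.~(\ref{exch}) gives $\ev K'\le\gamma+C\eta$.

We have $Ra^\dagger(\phi)=-F^\dagger(\phi)R$, and $F^\dagger(\phi)$ has norm one and commutes with $N_a$. The probability of ending with $N_a\ne N$ is thus at most $4/3$ times its value for $\Phi=\Omega$. By (\ref{free}) and (\ref{copy}), it is at most $C\eta/\gamma$. Allowing also for Step 1, the mixture ends with populations $\bN+\be_\tau$ with probability at least $1-C\eta/\gamma$.

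The other outcomes have $K\ge0$. The minimum of $K$ at populations $\bN+\be_\tau$ is therefore at most $\gamma+C\eta$, so
\[
E(\bN+\be_\tau)-E(\bN)\le\epsilon_{N+1}+C\eta .
\]
Using $n=N$ and $\Phi\propto a(\phi)\Omega$ gives in the same way $E(\bN)-E(\bN-\be_\sigma)\ge\epsilon_N-C\eta$ for some $\sigma$. Together with (\ref{low}), this proves (iii). $\square$

\subsection{Topology of the Mott phase}

Let $t_i$ and $V_i$ be smooth $2\pi$-periodic functions of $\delta$. Suppose that $\epsilon_{N+1}-\epsilon_N\ge2\gamma$ for all $\delta$, with $\gamma\ge A\eta$. Fix any populations $\bN$ with total $N$. We call a state or a level \emph{low-lying} if its energy is at most $E(\bN)+\gamma/200$. This window does not shrink as $L$ grows.

We use two invariants. The first is the winding number in $\delta$ of Resta's polarization amplitude \cite{Resta},
\begin{equation}
\ev Z,\qquad Z=\exp\Big(-\frac{2\pi i}L\sum_jjn_j\Big).
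\end{equation}
Let $\mathcal C$ be its value for the spinless ground state. The second is the Chern number on the torus $(\theta,\delta)$, where $\theta$ is a boundary twist common to all components \cite{NTW}.

\begin{theorem}\label{t2}
(i) Every low-lying state, pure or mixed, has $|\ev Z|\ge1/2$. For every continuous periodic family of low-lying states, $\ev Z$ has winding number $\mathcal C$.

(ii) Let $L$ exceed a constant depending only on $\Lambda/\gamma$, and put
\begin{equation}
\xi=\Lambda\exp\big(-c\sqrt{\gamma L/\Lambda}\big).
\end{equation}
Under any twist, the low-lying levels move by at most $\xi$. Suppose that, at $\theta=0$ and for all $\delta$, a group of $r$ consecutive low-lying levels is separated from all other levels by at least $4\xi$. Then the group is isolated on the whole torus, and its total Chern number is $r\mathcal C$.
\end{theorem}

The orientation of the torus is fixed once for all models. Applied to spinless fermions, (ii) identifies $\mathcal C$ with their Chern number, which for a periodic lattice is the Chern number of the filled bands \cite{TKNN,NTW}. Part (i) needs no hypothesis on the spin spectrum. It applies, for example, to Gibbs states at sufficiently low temperature. Some isolation is needed in (ii) for a Chern number to be defined, and any spacing that closes as a power of $L$ is enough.

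\emph{Proof of (i).} Put $\mu$ in the middle of the gap and $\beta=A_2\eta$. By Lemmas~\ref{l1}(c) and \ref{l4}, $K=H-E(\bN)+O(\eta)$ at populations $\bN$. Apply Lemma~\ref{l1}(b) to a sine and cosine partition that switches between $S=s$ and $S=2s$. Lemma~\ref{l3} then gives
\[
\frac\gamma{10}\,\mathrm{Prob}(S\ge2s)\le\ev K+C\eta .
\]
In a low-lying state this probability is at most $1/10$.

Because $\hat N=N$, the mean of $y$ over the ring is $\bar y=-L^{-1}\sum_jj(n_j-\bar n_j)$. When $S<2s$, the number $\bar y-p$ is within $8s$ of an integer. Therefore
\begin{equation}\label{pol}
\mathrm{Re}\,\ev{e^{2\pi i(\bar y-p)}}\ge\tfrac9{10}\cos(16\pi s)-\tfrac1{10}>\tfrac12 .
\end{equation}
Choose $p(\delta)$ continuously, so that $p(\delta+2\pi)=p(\delta)+w$ with $w\in\mathbb Z$. The operators $Z$ and $e^{2\pi i\bar y}$ differ by the phase $2\pi\sum_jj\bar n_j/L$, which is a periodic real function of $\delta$. By (\ref{pol}), $\ev Z$ winds $w$ times. The function $p$ is the same for every mixture, including spinless fermions, so $w=\mathcal C$. $\square$

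Part (ii) is proved in Appendix C. The idea is that, where $S$ is small, the minimizing integer $m$ records how much charge has crossed the boundary. The twist can then be removed by the gauge transformation $e^{i\theta m}$. This is Kohn's picture of an insulator \cite{Kohn}.

\subsection{Observable consequences}

\emph{Density plateaus.} Take $V_i=\lambda\cos(2\pi\alpha i+\delta)$ with $\alpha L$ an integer. Within a gap of the Hofstadter spectrum, the spinless density is $\mathcal C\alpha+\mathcal C'$ with fixed integers $\mathcal C,\mathcal C'$ \cite{TKNN}. By Theorem~\ref{t1}(i), the interacting ground state has exactly this density wherever $\mu$ is at least $A\eta$ inside the gap. The St\v{r}eda relation $\partial\rho/\partial\alpha=\mathcal C$ \cite{Streda} thus holds with no correction in $1/U$. The threshold does not involve the denominator of $\alpha$, so it is uniform along the approximants of an irrational modulation.

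\emph{Edge modes.} Theorem~\ref{t1} also covers $t_L=0$, where the $\epsilon_n$ include the edge levels. As $\delta$ varies, the chemical potentials at which atoms enter the open chain follow the spinless edge branches across the bulk gap, to within $A\eta$.

\emph{Unequal masses.} Let the hoppings and potentials depend on the component, differing from $t_i$ and $V_i$ by at most $\kappa$. Both theorems hold with $\eta$ replaced by $\max(\eta,\sqrt{\Lambda\kappa})$. Equality of the components was used in only two places. In Steps 3 and 4 of Lemma~\ref{l2}, the differences inside $W$ cost at most $C\ell\kappa\le C\eta$. In Appendix B they cost at most $C\kappa\le C\eta$ per converted atom.

Some lower bound on $U$ is unavoidable. For $\alpha=1/3$ and two fermionic components with $N_\uparrow=N_\downarrow=L/3$, the noninteracting state has Chern number $2$. At large finite $U$, Theorem~\ref{t2} gives the invariant $-1$. This agrees with the transition found numerically in Ref.~\cite{Stenzel}, where the opposite orientation is used.

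\section{Summary}

We have shown that the TMIs of one-dimensional superlattice mixtures are stable phases at finite repulsion. The charge gap stays open uniformly in the length and converges to its spinless value, for all statistics and populations. The plateau density and the polarization winding equal their spinless values exactly, whether or not the spins are gapped.

The results have definite limits. The constants are not optimized, and perturbation theory suggests that the true shift of the gap is $O(1/U)$. Weak repulsion is not treated. The level spacing in Theorem~\ref{t2}(ii) is a hypothesis, which we have not proved for the spin ground state; the other results do not use it. Finally, our invariants are static. We make no claim about pumping at a fixed nonzero rate, where the spins may heat.

\appendix

\section{Proof of Lemma~\ref{l1}}

The Schwarz inequality gives, for any two vectors,
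\begin{equation}\label{cs}
\sum_\sigma|\langle\psi'|b^\dagger_{i+1,\sigma}\tilde b_{i\sigma}|\psi\rangle|
\le\langle\psi'|n_{i+1}|\psi'\rangle^{1/2}\langle\psi|n_i|\psi\rangle^{1/2}.
\end{equation}
It remains true when all amplitudes and matrix elements are replaced by their absolute values.

(a) Choose $i$ with the largest $d_i$, and empty that site. The interaction energy drops by at least $Ud_i/2$. By (\ref{cs}), the other terms change by at most $C\Lambda\max_j\ev{n_j}$, and $\ev{n_j}\le1+d_j\le1+d_i$. The new state has nonnegative energy, so
\[
Ud_i/2\le\ev K+C\Lambda(1+d_i).
\]
Both bounds follow because $U\ge A^2\Lambda$.

(b) For a vector $\psi$, the standard IMS localization identity \cite{CFKS} reads
\[
\sum_q\ev{\chi_qK\chi_q}-\ev K=-\frac12\sum_{X,X'}\overline{\psi(X')}K_{X'X}\psi(X)\sum_q|\chi_q(X)-\chi_q(X')|^2 .
\]
Average over the mixture and apply (\ref{cs}) and (a).

(c) Take a vector and fluxes that minimize the energy at the given populations. Add phases of modulus at most $\pi$ to the fluxes, spreading each uniformly over the $L$ bonds. The energy of the fixed vector is minimal when the added phases vanish, so its first-order change is zero. By (\ref{cs}), the remainder is at most $\pi^2\Lambda\hat N/L^2\le C\eta$. $\square$

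\section{Proof of Lemma~\ref{l4}}

Let $K\psi=0$, with $\psi$ normalized and with populations $\bN'\ne\bN$. By Lemma~\ref{l3} the total is $N$. Choose $\sigma$ and $\tau$ with $M:=N'_\sigma>N_\sigma$ and $N'_\tau<N_\tau$. We show that converting one $\sigma$ atom into a $\tau$ atom lowers the energy.

In terms of the original operators $c_{i\sigma}$,
\[
0\le\sum_i\ev{c^\dagger_{i\sigma}Kc_{i\sigma}}=\sum_i\ev{c_{i\sigma}^\dagger[K,c_{i\sigma}]}
\le C\Lambda M-U\sum_i\ev{n_{i\sigma}(n_i-1)} .
\]
Combining this with Lemma~\ref{l1}(a) for the vectors $c_{i\sigma}\psi$ gives
\begin{equation}\label{species}
\sum_i\ev{n_{i\sigma}(n_i-1)}\le CM\Lambda/U,\qquad\sum_i\ev{n_{i\sigma}n_{i\pm1}}\le CM .
\end{equation}

Return to the tensor product representation. Call an atom \emph{lone} if no other atom shares its site, and number the atoms in order from site $1$. Let $\Gamma_j$ convert the $j$th atom into $\tau$ if it is a lone $\sigma$ atom, and give zero otherwise. Use the trial vector $\sum_je^{i\omega j}\Gamma_j\psi$, with all fluxes increased by $\omega$. Average its unnormalized energy over
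\[
\omega=(\theta_\sigma-\theta_\tau+2\pi n)/N,\qquad n=1,\dots,N .
\]

A hop preserves the number of an atom that stays lone, except that a hop across $(L,1)$ shifts the numbers cyclically. The average therefore keeps exactly those terms in which the same atom is converted on both sides. In these terms the added phases cancel, unless the converted atom itself crosses $(L,1)$. In that case the leftover factor $e^{\pm i\omega N}$ changes $\theta_\tau$ back to $\theta_\sigma$.

Lone atoms of all components have the same hopping and potential, and the conversion lowers the penalty by $2\beta$. The averaged energy is thus
\begin{equation}\label{avg}
\sum_{X,X'}\overline{\psi(X')}K_{X'X}\,\nu(X',X)\,\psi(X)-2\beta\sum_X\nu(X,X)|\psi(X)|^2 ,
\end{equation}
where $\nu(X',X)$ counts the $\sigma$ atoms that are lone in both configurations.

Since $K\psi=0$, we may replace $\nu(X',X)$ by $\nu(X',X)-\nu(X',X')$ in the first sum. This difference has modulus at most two. It is nonzero only for a hop from a site $i$ that, in $X$, is multiply occupied and contains $\sigma$. Moreover, $X'$ must have a lone $\sigma$ atom on $i$ or on the destination $i\pm1$. By (\ref{cs}) and (\ref{species}), the first sum is at most
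\[
C\Lambda\sum_{i,\pm}\ev{n_{i\sigma}(n_i-1)}^{1/2}\ev{n_{i\sigma}n_{i\pm1}+n_{i\pm1,\sigma}}^{1/2}\le CM\eta .
\]
By (\ref{species}), the expected number of lone $\sigma$ atoms is at least $M/2$. Hence (\ref{avg}) is at most $(C\eta-\beta)M$. This is negative for large $A_2$, contradicting $K\ge0$. $\square$

\section{Proof of Theorem~\ref{t2}(ii)}

Work at populations $\bN$, with $\mu$ and $\beta$ as in part (i). Let $K_\theta$ be $K$ with the physical boundary condition and an extra factor $e^{i\theta}$ on the hops from $L$ to $1$. Low-lying levels have $K_\theta\le\gamma/40$ at $\theta=0$. Let $P_\theta$ project onto the spectrum of $K_\theta$ below $\gamma/20$. The hopping matrix has norm at most $2\Lambda L$, even after taking absolute values of its entries. By (\ref{lip}), a hop changes $S$ by at most $3/L$.

\emph{Decay.} We use an Agmon estimate \cite{Agmon}. Let $B$ project onto $S\ge s$, so that $BK_\theta B\ge(\gamma/10)B$ by Lemma~\ref{l3}. Put
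\[
G=c_1\sqrt{\gamma L/\Lambda}\,\max(S-s,0).
\]
For a small absolute $c_1$, a hop changes $G$ by at most one. The Hermitian part of $e^GK_\theta e^{-G}$ then differs from $K_\theta$ by at most $Cc_1^2\gamma\le\gamma/40$. The operator $Y=e^GBP_\theta$ satisfies
\[
(Be^GK_\theta e^{-G}B)\,Y-YK_\theta=-e^GBK_\theta(1-B)P_\theta .
\]
The right side has norm at most $C\Lambda L$. Take the real part of the matrix element between the leading singular vectors of $Y$, which lie in the ranges of $B$ and $P_\theta$. This gives
\[
\Big(\frac\gamma{10}-\frac\gamma{40}-\frac\gamma{20}\Big)\|Y\|\le C\Lambda L ,
\]
and hence
\begin{equation}\label{decay}
\big\|\mathbf 1[S\ge2s]\,P_\theta\big\|\le\zeta:=\frac{C\Lambda L}\gamma\,e^{-sc_1\sqrt{\gamma L/\Lambda}} .
\end{equation}
Take $c=sc_1/2$ in the definition of $\xi$. For $L$ large, depending only on $\Lambda/\gamma$, we have $3/L<s/2$ and $C\Lambda L\zeta\le\xi\le\gamma/160$.

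\emph{Removing the twist.} Where $S\le3s$, the minimizing integer $m$ is unique. Between such configurations it rises by one under a hop from $L$ to $1$, falls by one under the reverse hop, and is otherwise unchanged. Let $\chi$ be continuous with values in $[0,1]$, equal to one for $S\le5s/2$ and to zero for $S\ge3s$. Put
\[
T_\theta=\chi(S)\,e^{i\theta m},
\]
and write $K_*$ and $P_*$ for $K_\theta$ and $P_\theta$ at $\theta=0$. The operator $K_\theta T_\theta-T_\theta K_*$ has norm at most $4\Lambda L$ and annihilates configurations with $S<2s$. By (\ref{decay}),
\begin{equation}\label{inter}
\|(K_\theta T_\theta-T_\theta K_*)P_*\|\le4\Lambda L\zeta,\qquad
\|(1-T_\theta^\dagger T_\theta)P_*\|\le\zeta .
\end{equation}
The corresponding bounds hold for $T_\theta^\dagger$ acting on the range of $P_\theta$. Apply the min--max principle in both directions. It shows that the ordered eigenvalues of $K_\theta$ and $K_*$, truncated at $\gamma/20$, differ by at most $\xi$. This proves the bound on the level shifts and the isolation of the group for all $\theta$.

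\emph{Chern number.} Let $\Pi_\theta$ project onto the group. At $\theta=0$ its levels span an interval, and the remaining spectrum of $K_\theta$ is at distance at least $3\xi$ from that interval. Put $Y'=(1-\Pi_\theta)T_\theta\Pi_0$. Subtracting the midpoint of the interval from both Hamiltonians, as in Ref.~\cite{DK}, gives
\[
3\xi\|Y'\|\le\|K_\theta Y'-Y'K_*\|\le\xi ,
\]
where the last step uses (\ref{inter}). Since $T_\theta$ is nearly isometric on the range of $\Pi_0$, the map $\Pi_\theta T_\theta$ is an isomorphism from that range onto the range of $\Pi_\theta$. It is continuous in $(\theta,\delta)$ and periodic in $\theta$.

When $\delta$ increases by $2\pi$, $p$ increases by $w$ and $m$ decreases by $w$. Thus $T_\theta$ is multiplied by $e^{-i\theta w}$. A complex vector bundle on a circle is trivial, so the range of $\Pi_0$ has a continuous frame periodic in $\delta$. Its image under $\Pi_\theta T_\theta$ is a frame on the cylinder $0\le\delta\le2\pi$, with transition matrix $e^{-i\theta w}\mathbf 1_r$ between the two ends. The Chern number is the winding of the determinant of this matrix, with a sign fixed by the orientation. It therefore equals $rw=r\mathcal C$. $\square$

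\end{document}
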